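\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{palatino,amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lo}{\underline{\theta}}
\newcommand{\hi}{\bar{\theta}}
\newcommand{\one}{\mathbf{1}}

\title{Persuasion in Lemons Markets with Imperfect Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how a designer should disclose a noisy quality score in a competitive lemons market. Sellers know more than she does, so adverse selection survives every signal. Suppose the score is strictly totally positive of order three, as it is under Gaussian noise. Then, for every prior, every increasing cost function and a broad class of objectives, optimal signals exclude the lowest scores and arrange the others in nested pairs, apart from one possible pool in which all sellers trade. Outer pairs receive higher prices. With atomless scores, the optimal outcome is unique whenever that one pool is infeasible. Monotone likelihood ratios alone do not deliver this structure. Full disclosure, which is efficient with perfect data, is inefficient whenever it makes the volume of trade jump. In the Gaussian selection model, where sellers differ in both quality and cost, we give a necessary and sufficient condition for full disclosure to be efficient.
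\end{abstract}

\section{Introduction}

A credit bureau does not know whether a borrower will repay, and a labor platform does not know how productive a worker is. Each holds a score that is correlated with quality, and each must decide what to publish about people who know more than it does. Two questions arise in such markets. Should the score simply be made public? If it should not, what should be published in its place?

\citet{DH} answer these questions in the market of \citet{Ak} for a designer who observes quality exactly. Such a designer can remove from each pool the sellers who would refuse its price, and she attains efficiency by revealing everything. If she values volume or prices, she pairs low and high qualities in a negative assortative way. With imperfect data she can no longer remove those sellers. Every score contains some who stay out, so every pool is a lemons market of its own, which may have several equilibria or none. We study this problem.

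Our main result describes all optimal signals (Theorem \ref{thm:main}). Scores below a threshold do not trade. Every price at which some sellers trade and others do not is charged to at most two scores. These pairs are nested, in the sense that a score lying between two paired scores receives a lower price than they do. If scores are atomless, the optimum is unique, up to the composition of a single pool in which everybody trades. The result holds for all priors and all increasing costs. It covers volume and revenue, and it covers efficiency when the gains from trade are increasing or concave in quality. The data must be strictly totally positive of order three, which is true of Gaussian noise and of monotone exponential families in general. A condition of third order cannot be avoided (Proposition \ref{prop:converse}).

We then turn to full disclosure (Theorem \ref{thm:disclose}). It is suboptimal whenever the set of sellers who trade jumps as the score varies. In the benchmark environment of \citet{DH}, any amount of Gaussian noise creates such a jump, so it is efficient to withhold information. We also give a condition under which full disclosure is optimal, and an opposing one under which the optimum is a single negative assortative matching.

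Finally, we let sellers differ in quality and cost separately, with jointly normal residuals. Full disclosure is then the most efficient of all signals in exactly two cases (Theorem \ref{thm:gauss}). In the first, the score does not predict the gains from trade. In the second, a higher score predicts smaller gains from trade, and does not predict lower quality among sellers with the same cost.

\paragraph{Related literature.}
The paper belongs to the literature on information design \citep{KG}. The closest models are those of \citet{GL}, \citet{GT} and \citet{DH}. All three obtain negative assortative pooling, and in all three the designer observes the type that determines an agent's reservation price. In our model she does not.

Technically, we are closest to \citet{KCW}. They introduce pairwise and single-dipped (here, nested) signals for nonlinear persuasion, and prove results on uniqueness, full disclosure and negative assortative disclosure. They assume that the receiver's first-order condition has a single root at every belief and is increasing in the state. Neither property holds for the zero-profit condition of a lemons market. We borrow their three-point comparison and their argument that a gain from pooling any two states forces a single nest. From \citet{BJ} we borrow the method of testing optimality on finitely many points. Our step is to show that the variation diminishing property \citep{Ka} signs the three-point comparison in a lemons market, whatever the prior and the cost function. \citet{Je} uses that property for comparative statics under risk, and \citet{GS} obtain nested intervals when a privately informed receiver makes a binary choice.

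A second literature asks whether public information improves markets with adverse selection. \citet{Le} shows that smaller informational asymmetries need not raise the gains from trade. \citet{BJL} compare Gaussian information structures, and \citet{FGM} evaluate risk classification in insurance. These papers compare given structures, whereas we optimize over all signals. \citet{KZ} and \citet{DR} study bilateral trade in which one party sets the price.

Section \ref{sec:model} sets out the model and Section \ref{sec:problem} the designer's program. Section \ref{sec:results} contains the main results, Section \ref{sec:ext} two extensions, and Section \ref{sec:concl} concluding remarks. Proofs are in the appendices.

\section{Model}\label{sec:model}

\paragraph{Preliminaries.} A function of a score is extended to distributions of scores by integration. Subscripts on the functions $V$, $\Pi$ and $\Psi$ denote partial derivatives. We write $\phi$ and $\Phi$ for the standard normal density and distribution function.

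\subsection{General Framework}

Each of a unit mass of sellers knows her quality $\theta$, which lies in a possibly unbounded interval $\Theta=(\lo,\hi)$. Her cost is $c(\theta)$, where $c$ is strictly increasing and continuously differentiable. Competitive buyers value the good at $\theta$. A type is \emph{efficient} if $\theta>c(\theta)$. The set $E$ of efficient types is nonempty.

The designer observes only a \emph{score} $z$ with distribution $H$ on $Z\subseteq\R$, where $Z$ is an interval or a finite set. Given $z$, quality has a positive, jointly continuous density $f(\theta|z)$. The designer commits to a public signal $Z\to\Delta(S)$. After realization $s$, an equilibrium is a price $x$ at which some sellers trade and
\[
x=\E[\theta\mid c(\theta)\le x,\ s].
\]
If there is no equilibrium, nobody trades. If there are several, the highest prevails, as it does when buyers compete in price offers \citep[Section 13.B]{MWG}.

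The designer receives $\alpha(\theta)$ when type $\theta$ trades, where
\[
\alpha(\theta)=a(\theta)+\kappa\,(\theta-c(\theta)),\qquad a\ge0\text{ continuous},\quad\kappa\ge0,
\]
and $\alpha>0$ on the convex hull of $E$. Weighted volume corresponds to $\kappa=0$ and efficiency to $a=0$. Since buyers break even, revenue corresponds to $\alpha(\theta)=\theta$ when qualities are positive. Throughout, $B(z)=\E[\,|\theta|+|c(\theta)|+|\alpha(\theta)|\mid z]$ is finite, continuous and $H$-integrable.

\begin{assumption}[Totally positive data]\label{as:tp}
For $n=2,3$, we have $\det[f(\theta_i|z_j)]_{i,j\le n}>0$ whenever $\theta_1<\dots<\theta_n$ and $z_1<\dots<z_n$.
\end{assumption}

The case $n=2$ is the strict monotone likelihood ratio property. The assumption holds whenever $f(\theta|z)\propto A(\theta)e^{C(\theta)D(z)}$ with $C$ and $D$ strictly increasing, because the kernel $e^{uv}$ is strictly totally positive of all orders \citep{Ka}. In particular, it holds for any prior on quality when $z$ equals $\theta$ plus independent normal noise.

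\begin{assumption}[Weights]\label{as:w}
If $t\in E$, $\theta<\theta'<c(t)$ and $\alpha(\theta)\ge0$, then
\[
\frac{\alpha(\theta)}{c(t)-\theta}\le\frac{\alpha(\theta')}{c(t)-\theta'}.
\]
\end{assumption}

This is a version of the ratio condition in Proposition 2 of \citet{DH}. It holds if $\alpha$ is nondecreasing. It also holds if $\alpha$ is concave: the type $x=c(t)$ is efficient, so $\alpha(\theta)/(x-\theta)$ is the increasing function $\alpha(x)/(x-\theta)$ minus the slope of the chord from $\theta$ to $x$. It therefore covers volume and revenue for every cost function. It covers efficiency if $c'\le1$ or if $c$ is convex.

\section{Information design problem}\label{sec:problem}

We index pools by their \emph{cutoff} $t\in T=[\lo,\hi]$, the highest type that trades. At $t=\lo$ nobody trades. At $t=\hi$ everybody does, and $c(\hi)$ denotes the limit of $c$. At an interior cutoff the price is $c(t)$. Define the buyers' profit and the designer's payoff from score $z$ by
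\[
\Pi(z,t)=\int_{\lo}^t(\theta-c(t))f(\theta|z)\,d\theta,\qquad V(z,t)=\int_{\lo}^t\alpha(\theta)f(\theta|z)\,d\theta .
\]
Here $\Pi(z,\lo)=0$, and $\Pi(z,\hi)=-\infty$ if $c$ is unbounded above. Under a posterior $\mu$ on $Z$, the highest equilibrium has cutoff
\[
\tau(\mu)=\max\{t\in T:\Pi(\mu,t)\ge0\}.
\]
We write $\tau(z)$ when $\mu$ is concentrated on $z$.

The \emph{outcome} of a signal is the joint distribution $\pi$ of score and cutoff. Let $G$ be its marginal on $T$, and call the conditional distribution $\pi_t$ the \emph{pool} at $t$. Consider the program
\begin{equation}\label{P}\tag{$P$}
\max_{\pi\in\Delta(Z\times T)}\int V\,d\pi\quad\text{s.t. $\pi$ has marginal $H$ on $Z$, and }\ \Pi(\pi_t,t)\ge0\ \text{ for $G$-a.e. }t .
\end{equation}

\begin{lemma}[Reduction]\label{lem:red}
Program \eqref{P} has a solution, and its solutions are exactly the outcomes of optimal signals. Every solution satisfies $\tau(\pi_t)=t$ for $G$-a.e.\ $t$.
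\end{lemma}

The shadow value of profit can be unbounded near a market that is about to collapse. For this reason we do not use a global dual solution. We use multipliers for finitely many pools at a time.

\begin{lemma}[Local multipliers]\label{lem:mult}
Let $\pi$ solve \eqref{P}. There is a Borel set $T^*$ with $G(T^*)=1$, on which $\tau(\pi_t)=t$, with the following property. Take distinct cutoffs $t_1,\dots,t_K$ at which $\Pi$ is finite, with $t_1,\dots,t_k\in T^*$, and finite sets $S_j\subseteq\supp\pi_{t_j}$ for $j\le k$. Then there are $\lambda,q_1,\dots,q_K\ge0$, not all zero and with $q_l=0$ if $t_l=\lo$, such that
\[
\lambda V(z,t_j)+q_j\Pi(z,t_j)\ \ge\ \lambda V(z,t_l)+q_l\Pi(z,t_l)\qquad\text{for all }j\le k,\ z\in S_j,\ l\le K .
\]
\end{lemma}

\section{Results}\label{sec:results}

\subsection{The shape of optimal signals}\label{sec:shape}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:tp} and \ref{as:w} hold, let $\pi$ be an optimal outcome, and let $T^*$ be as in Lemma \ref{lem:mult}.
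\begin{enumerate}
\item[(i)] \emph{Exclusion.} There is $z_0\in[-\infty,\infty]$ such that the pool without trade contains only scores $z\le z_0$, and all other pools in $T^*$ contain only scores $z\ge z_0$.
\item[(ii)] \emph{Pairs.} For every interior $t\in T^*$, we have $\supp\pi_t=\{\ell(t),r(t)\}$ for some $\ell(t)\le r(t)$.
\item[(iii)] \emph{Nesting.} If $t<t'$ are in $T^*$ and $t$ is interior, then $\supp\pi_{t'}$ does not meet the open interval $(\ell(t),r(t))$. Moreover, $r$ is nondecreasing.
\item[(iv)] \emph{Uniqueness.} Let $H$ be atomless. Any two optimal outcomes exclude the same scores and have the same two-score interior pools, with the same masses. They can differ only in whether a remaining score is revealed or sent to the pool at $\hi$. In particular, the optimal outcome is unique if $\E[\theta|z]<c(\hi)$ for all $z$.
\end{enumerate}
Part (ii) does not require Assumption \ref{as:w}.
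\end{theorem}

The proof is in Appendix \ref{app:main}. Part (ii) implies that a rating which merges an interval of scores is never optimal if some sellers in that category trade and others do not.

\paragraph{Why outer pairs receive higher prices.}
Fix a cutoff $t$ and scores $z_1<z_2<z_3$. Mix $z_1$ and $z_3$ so that the mixture has as many active sellers as $z_2$, with the same average quality. Under Assumption \ref{as:tp}, the two densities cross at most twice. Matching two moments uses up both crossings below $t$, so the mixture has more sellers at the margin and above it. A higher price costs the same on the inframarginal sellers of the two groups, but it attracts more new sellers from the mixture. These new sellers are efficient. The designer therefore gives high prices to dispersed pools. Assumption \ref{as:w} extends the comparison from small price changes to large ones.

\subsection{When to disclose the score}\label{sec:disclose}

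In this subsection $Z$ is an open interval, and $H$ is atomless with full support. Under full disclosure, the scores that trade form an upper interval $Z_1=\{z:\tau(z)>\lo\}$. We call the market \emph{smooth} if $V$ and $\Pi$ are twice continuously differentiable on $Z\times\Theta$, $\tau(z)<\hi$ for all $z$, and $\Pi_t<0<\Pi_z$ at $(z,\tau(z))$ for all $z$ in the interior of $Z_1$. Then $\tau$ maps that interior onto an open interval $J$, with a differentiable inverse $\zeta$. For $t\in J$, let
\[
Q(t)=-\frac{V_t(\zeta(t),t)}{\Pi_t(\zeta(t),t)},\qquad \Psi(z,t)=V(z,t)+Q(t)\Pi(z,t).
\]
Thus $Q(t)$ is the designer's gain from a marginal subsidy to the market for score $\zeta(t)$.

\begin{theorem}\label{thm:disclose}
Let Assumption \ref{as:tp} hold.
\begin{enumerate}
\item[(i)] If $\tau$ is discontinuous on $Z$, full disclosure is not optimal. This is the case whenever $\inf E>\lo$ and some scores, but not all, trade under full disclosure.
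\item[(ii)] If the market is smooth, $Z_1=Z$ and $Q$ is nondecreasing, then full disclosure is optimal.
\item[(iii)] Suppose the market is smooth, $\inf E>\lo$, $Z_1\neq\emptyset$, Assumption \ref{as:w} holds, and $\Psi_{tz}(\zeta(t),t)<0$ for all $t\in J$. Then the unique optimal outcome is \emph{reveal--pool}. That is, scores below some $z_0$ are revealed and do not trade, and there is $z^*$ such that almost every other pool consists of two scores $\ell(t)<z^*<r(t)$, with $\ell$ strictly decreasing and $r$ strictly increasing.
\end{enumerate}
\end{theorem}

Pooling moves profit from a good market to a bad one. It does not pay when funds are worth more in good markets, as in part (ii). Since $\Psi_{tz}=V_{tz}+Q\Pi_{tz}+Q'\Pi_z$, the condition in part (iii) says that the value of funds falls fast enough with the score. The condition is local, and total positivity makes it imply a gain from pooling any two scores in $Z_1$.

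For an application of part (i), take the benchmark of \citet{DH}, where $\Theta=(0,1)$ and $E=(\theta^*,1)$ with $\theta^*>0$. Let $z$ be $\theta$ plus normal noise of any positive variance. Every equilibrium price exceeds $\theta^*$, while $\E[\theta|z]$ ranges from $0$ to $1>c(1)$. So low scores do not trade and high scores do, and full disclosure fails to maximize the gains from trade.

\begin{corollary}\label{cor:normal}
Let $Z=\R$, $\theta|z\sim N(z,\sigma^2)$ and $c(\theta)=c_0+b\theta$ with $b>0$, and let the designer maximize volume. The optimal outcome is unique. It is full disclosure if and only if $b\ge1$, and it is reveal--pool if $b\le1/2$.
\end{corollary}

\section{Two-Dimensional Types and Weaker Data}\label{sec:ext}

\subsection{The Gaussian selection model}

We now let sellers of equal quality have different costs. Let $H$ be atomless, with full support on $\R$ and a finite mean, and let
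\[
\theta=z+\varepsilon,\qquad c=c_0+bz+\eta .
\]
The pair $(\varepsilon,\eta)$ is centered normal and independent of $z$, with $\E[\varepsilon|\eta]=\rho\eta$. We assume $\rho>0$, so that selection is adverse, and choose units so that $\eta$ has variance one. A seller trades if the price is at least $c$, and equilibrium is defined as before.

\begin{theorem}\label{thm:gauss}
Full disclosure maximizes the gains from trade among all signals if and only if
\[
b=1\qquad\text{or}\qquad 1<b\le1/\rho .
\]
\end{theorem}

The condition does not involve $H$ or $c_0$. It can be read from two regressions,
\[
\E[\theta-c\mid z]=(1-b)z-c_0,\qquad \E[\theta\mid c,z]=(1-b\rho)z+\rho(c-c_0).
\]
If $b<1$, markets with high scores work almost perfectly, and they can subsidize others at almost no cost. If $b>1$ and $b\rho>1$, two scores command the same price but have different values of funds, and one should subsidize the other.

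\subsection{Monotone likelihood ratios are not enough}

Take three scores $z_1<z_2<z_3$ and three consecutive intervals of types, the first starting at $\lo$. Let $p_{ij}>0$ be the probability of the $i$th interval given $z_j$. Under Assumption \ref{as:tp}, the $2\times2$ minors of $[p_{ij}]$ and its determinant are positive, by multilinearity.

\begin{proposition}\label{prop:converse}
Suppose the $2\times2$ minors of $[p_{ij}]$ are positive but its determinant is negative. Then there are a prior on the three scores, and buyer values and seller costs given by nondecreasing step functions of $\theta$, for which every volume-maximizing signal pools $z_1$ with $z_3$ at one price and gives $z_2$ a higher price.
\end{proposition}

For example, the columns may be proportional to $(3,1,1)$, $(2,2,6)$ and $(1,3,10)$. Because it uses step functions and interval probabilities, the proposition is a partial converse to Theorem \ref{thm:main}, not an exact one.

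\section{Conclusion}\label{sec:concl}

Nested pairing does not depend on the designer knowing quality. It follows from a third-order property of her data that standard noise models satisfy. The case for full disclosure is more fragile. It fails when publishing the score closes some markets abruptly, and in the Gaussian model it holds only under the condition of Theorem \ref{thm:gauss}. We have assumed throughout that the highest equilibrium is played. We leave open the design problem under other selections, and the shape of the optimal signal with two-dimensional types when full disclosure fails.

\appendix

\section{Preliminary Results}

\begin{proof}[Proof of Lemma \ref{lem:red}]
By Scheff\'e's lemma, $z\mapsto(1+|\theta|+|c|+|\alpha|)f(\cdot|z)$ is continuous in $L^1(\Theta)$. Hence $V$ and $\Pi$ are jointly continuous on $Z\times T$, with $\Pi$ possibly equal to $-\infty$ at $\hi$. (Near $\lo$, use $|c(t)|\le|c(\theta)|+|c(t_0)|$ for $\theta\le t\le t_0$.) Also $|V|\le B$ and $\Pi\le B$. So whenever $\int B\,d\mu<\infty$, the function $\Pi(\mu,\cdot)$ is continuous and $\tau(\mu)$ is well defined. If $\tau(\mu)$ is interior, then $\Pi(\mu,\tau(\mu))=0$.

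Call $t>\lo$ \emph{viable} if $\Pi(\mu,t)\ge0$ for some $\mu$. In that case $c(t)\le\E_\mu[\theta\mid\theta\le t]<t$. So the types just below $t$ are efficient, as is $t$ itself if it is interior. It follows that $V(z,\cdot)$ is strictly increasing across viable cutoffs. Moreover, $V(\mu,t)>0$. Indeed, the gains from trade at $t$ exceed $\Pi(\mu,t)\ge0$, and if $\kappa=0$ then $\alpha$ is nonnegative and is positive near $t$. Therefore
\begin{equation}\label{eq:mono}
\Pi(\mu,t)\ge0\ \Longrightarrow\ V(\mu,t)\le V(\mu,\tau(\mu)),\quad\text{strictly unless }t=\tau(\mu).
\end{equation}

The set of $\pi$ with marginal $H$ is weakly compact. The constraint in \eqref{P} says that $\int g(t)\Pi\,d\pi\ge0$ for all continuous $g:T\to[0,1]$, where $0\cdot(-\infty)=0$. The functions $g\Pi-B$ and $V-B$ are nonpositive and upper semicontinuous, and $\int B\,d\pi$ does not depend on $\pi$. So the feasible set is compact, the objective is upper semicontinuous, and a solution exists.

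The outcome of any signal is feasible. Conversely, given a feasible $\pi$, the signal that announces $t$ yields $\int V(\pi_t,\tau(\pi_t))\,dG$. By \eqref{eq:mono}, this exceeds $\int V d\pi$ unless $\tau(\pi_t)=t$ almost everywhere. The remaining claims follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mult}]
In this proof, treat $\lo$ and $\hi$ as isolated points of $T$. Let $\Gamma_n$ be the support of the measure $\pi^{(n)}=G(dt)\,\pi_t(dz_1)\cdots\pi_t(dz_n)$. It is closed and has full measure. So there is a Borel set $T^*$ of full measure on which $\tau(\pi_t)=t$ and $\{t\}\times(\supp\pi_t)^n\subseteq\Gamma_n$ for all $n$.

For $j\le k$, $z\in S_j$ and $l\le K$, consider moving a unit of score $z$ from $t_j$ to $t_l$. Record in a vector the change in the objective and the change in profit at each listed cutoff other than $\lo$. By Ville's theorem of the alternative, either the stated multipliers exist, or some combination of these vectors with weights $e_{jzl}\ge0$ is strictly positive in every coordinate.

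Suppose the latter. By continuity, the combination stays strictly positive when each tuple $(t_j,S_j)$ is replaced by any tuple in a small neighborhood $U_j$. Draw these tuples independently from $\pi^{(|S_j|)}$ conditioned on $U_j$, and keep $t_l$ fixed for $l>k$. Denoting the drawn values by tildes, let
\[
\Delta=\E\sum_{j,z,l}e_{jzl}\big(\delta_{(\tilde z,\tilde t_l)}-\delta_{(\tilde z,\tilde t_j)}\big).
\]
The signed measure $\Delta$ has zero marginal on $Z$, and its negative part is at most a constant times $\pi$. It satisfies $\int_{Z\times A}\Pi\,d\Delta\ge0$ for every Borel $A\subseteq T$, and $\int V d\Delta>0$. So $\pi+\epsilon\Delta$ is feasible and better than $\pi$ for small $\epsilon>0$, a contradiction.
\end{proof}

The next lemma is the form of the variation diminishing property that we need.

\begin{lemma}\label{lem:vd}
Let Assumption \ref{as:tp} hold, and let $D(z)=\int h(\theta)f(\theta|z)\,d\theta+wf(t|z)$, where $w\ge0$ and either $w>0$ or $h$ is not a.e.\ zero. Suppose $I=\{h<0\}$ is an interval, possibly empty, and $t\ge\sup I$ if $w>0$.
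\begin{enumerate}
\item[(a)] If $z_1<z_2<z_3$, $D(z_1)\le0$ and $D(z_3)\le0$, then $D(z_2)<0$.
\item[(b)] If $I$ is an initial segment of $\Theta$, $z_2<z_3$ and $D(z_3)\le0$, then $D(z_2)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $I$ has no interior, then $D>0$ and there is nothing to prove. Otherwise let $\theta_1<\theta_2$ be its endpoints, and write $f_j=f(\cdot|z_j)$. We construct $\psi=\epsilon_1f_1-\epsilon_2f_2+\epsilon_3f_3$, with $\epsilon_2>0$ and $\epsilon_1,\epsilon_3\ge0$, that is negative on $(\theta_1,\theta_2)$ and nonnegative on the rest of $\Theta$.

If both endpoints are in $\Theta$, let $\psi(\theta)$ be the determinant with columns $f_1,f_2,f_3$ and rows evaluated at $\theta_1,\theta_2,\theta$. The third-order minors give the sign of $\psi$, and the second-order minors give the signs of its coefficients. If only $\theta_2$ is in $\Theta$, take $\psi=f_2(\theta_2)f_3-f_3(\theta_2)f_2$. If only $\theta_1$ is, take $\psi=f_2(\theta_1)f_1-f_1(\theta_1)f_2$. If neither is, take $\psi=-f_2$. In each case
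\[
\epsilon_1D(z_1)-\epsilon_2D(z_2)+\epsilon_3D(z_3)=\int h\psi\,d\theta+w\psi(t)>0,
\]
and $\epsilon_1=0$ when $\theta_1=\lo$.
\end{proof}

Part (b), applied to $h=(\theta-c(t))\one_{\{\theta\le t\}}$, gives
\begin{equation}\label{eq:sc}
t>\lo,\quad z<z',\quad\Pi(z,t)\ge0\ \Longrightarrow\ \Pi(z',t)>0 .
\end{equation}
Hence $\tau$ is nondecreasing on $Z$. It is upper semicontinuous because $\Pi$ is continuous, and so it is right-continuous.

\section{Proofs of Section \ref{sec:shape}}\label{app:main}

\paragraph{Outline of the proof.} Step 1 records the consequence of Assumption \ref{as:w}. Steps 2 to 4 obtain multipliers from Lemma \ref{lem:mult} and apply Lemma \ref{lem:vd} to prove parts (i) to (iii) of Theorem \ref{thm:main}. Step 5 deduces uniqueness.

\paragraph{Step 1. The value of a seller crosses zero once.}
Let $t$ be viable and $\lambda,q\ge0$, and put $k(\theta)=\lambda\alpha(\theta)+q(\theta-c(t))$ on $(\lo,t)$. We claim that $\{k<0\}$ is an initial segment, and that $k>0$ just below $t$ unless $\lambda=q=0$.

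Every $\theta\in[c(t),t)$ is efficient, so $k(\theta)\ge0$ there. The inequality is strict for $\theta>c(t)$ unless $\lambda=q=0$. Below $c(t)$ the claim is clear if $\lambda=0$. If $\lambda>0$, then $k(\theta)\ge0$ means $\alpha(\theta)/(c(t)-\theta)\ge q/\lambda$, and this persists at higher $\theta$ by Assumption \ref{as:w}. For $t=\hi$, the inequality in that assumption holds by taking limits.

\paragraph{Step 2. Exclusion.}
Suppose $\lo,t\in T^*$ with $t>\lo$, and suppose $z\in\supp\pi_t$, $z'\in\supp\pi_{\lo}$ and $z<z'$. Lemma \ref{lem:mult} gives $(\lambda,q)\ne0$ such that $D=\lambda V(\cdot,t)+q\Pi(\cdot,t)$ satisfies $D(z)\ge0\ge D(z')$. By Step 1, this contradicts Lemma \ref{lem:vd}(b). So part (i) holds with $z_0=\sup\supp\pi_{\lo}$, or with $z_0=-\infty$ if $\lo\notin T^*$.

\paragraph{Step 3. Pairs.}
Let $t\in T^*$ be interior, and suppose $\supp\pi_t$ has at least three points. Since $\Pi(\pi_t,t)=0$, by \eqref{eq:sc} we can choose $z_1<z_2<z_3$ in it with $\Pi(z_1,t)<0<\Pi(z_3,t)$. Apply Lemma \ref{lem:mult} to these scores and the cutoffs $t$ and $t\pm\delta$. Normalize the multipliers $\lambda,q,q_+,q_-$, which depend on $\delta$, to sum to one. For each sign and each $i$,
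\[
\lambda\big[V(z_i,t\pm\delta)-V(z_i,t)\big]+q_\pm\big[\Pi(z_i,t\pm\delta)-\Pi(z_i,t)\big]+(q_\pm-q)\Pi(z_i,t)\le0 .
\]
Both brackets are $O(\delta)$. The cases $i=1$ and $i=3$ therefore give $q_\pm-q=O(\delta)$. Take a sequence $\delta\to0$ along which $(\lambda,q)$ converges, $(q_+-q)/\delta\to p_+$ and $(q-q_-)/\delta\to p_-$. The limit, again written $(\lambda,q)$, is nonzero, and
\[
\lambda V_t+q\Pi_t+p_+\Pi\ \le\ 0\ \le\ \lambda V_t+q\Pi_t+p_-\Pi\qquad\text{at each }(z_i,t).
\]
As $\Pi(z_i,t)$ takes both signs, $p_+=p_-=:p$. So the function
\begin{equation}\label{eq:foc}
\lambda V_t+q\Pi_t+p\Pi=\big[\lambda\alpha(t)+q(t-c(t))\big]f(t|z)+\int_{\lo}^t\big[p(\theta-c(t))-qc'(t)\big]f(\theta|z)\,d\theta
\end{equation}
vanishes at $z_1$, $z_2$ and $z_3$. The first bracket is positive because $t$ is efficient, and the second is affine in $\theta$. This contradicts Lemma \ref{lem:vd}(a). Assumption \ref{as:w} was not used in this step.

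\paragraph{Step 4. Nesting.}
Let $t<t'$ be in $T^*$ with $t$ interior, and suppose $z\in\supp\pi_{t'}$ lies in $(\ell(t),r(t))$. Lemma \ref{lem:mult} gives $(\lambda,q,q')\ne0$ such that
\[
D=\lambda V(\cdot,t')+q'\Pi(\cdot,t')-\lambda V(\cdot,t)-q\Pi(\cdot,t)
\]
is nonpositive at $\ell(t)$ and $r(t)$, and nonnegative at $z$. We have $D=\int hf\,d\theta$, where
\[
h(\theta)=\begin{cases}A(\theta):=q'(\theta-c(t'))-q(\theta-c(t))&\text{if }\theta\le t,\\
k(\theta):=\lambda\alpha(\theta)+q'(\theta-c(t'))&\text{if }t<\theta<t',\\0&\text{otherwise.}\end{cases}
\]
The function $A$ is affine, and Step 1 applies to $k$ on $(\lo,t')$. Since $t$ is efficient,
\[
k(t)-A(t)=\lambda\alpha(t)+q(t-c(t))\ge0 .
\]
If $k(t)\ge0$, then $k\ge0$ on $(t,t')$, and $\{h<0\}$ is the interval $\{A<0\}\cap(\lo,t]$. If $k(t)<0$, then $A(t)<0$. In that case $\{h<0\}$ is the union of an interval ending at $t$ and an initial segment of $(t,t')$, so it is again an interval. Finally, $h$ is not a.e.\ zero: either $k>0$ just below $t'$, or $\lambda=q'=0<q$ and $A\not\equiv0$. Lemma \ref{lem:vd}(a) gives $D(z)<0$, a contradiction.

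Now let $t'$ be interior as well. We have $\Pi(r(t'),t')\ge0$. If $r(t')\le\ell(t)$, then \eqref{eq:sc} gives $\Pi(\pi_t,t')\ge0$, contradicting $\tau(\pi_t)=t$. So $r(t')>\ell(t)$, and nesting gives $r(t')\ge r(t)$.

\paragraph{Step 5. Uniqueness.}
Let $\pi^1$ and $\pi^2$ be optimal. Their average $\pi$ solves \eqref{P}, so parts (i) to (iii) apply to it. Both $\pi^i$ are concentrated on $\{(z,t):t\in T^*,\ z\in\supp\pi_t\}$.

For rational $u$, let $O_u$ be the union of the intervals $(\ell(s),r(s))$ over interior $s\in T^*$ with $s<u$. Let $N$ consist of $z_0$ and the endpoints of the components of all the sets $O_u$. It is countable, and hence $H$-null. We claim that
\begin{equation}\label{eq:last}
\ell(t)<r(t),\quad z\in\{\ell(t),r(t)\}\setminus N\ \Longrightarrow\ z\notin\supp\pi_{t'}\ \text{ for all }t'>t\text{ in }T^* .
\end{equation}
Otherwise, pick a rational $u\in(t,t')$. By nesting $z\notin O_u$, but $z$ is an endpoint of an interval contained in $O_u$. So $z\in N$.

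Let $z=r(t)>\ell(t)$ with $z\notin N$. Then $z$ belongs to no other pool. Higher pools are ruled out by \eqref{eq:last}, and so are lower pools with two scores. The pool without trade is ruled out because $z>z_0$. A lower pool containing only $z$ would have cutoff $\tau(z)$, but $\tau(z)\ge t$ because $\Pi(z,t)>0$.

Thus $\pi^1$ and $\pi^2$ both send all the mass of each such $z$ to the same cutoff. They therefore agree on the upper scores of two-score pools. In both outcomes almost every interior pool has zero profit, and $\Pi(\ell(t),t)<0$ in a two-score pool. So they agree on the lower scores too. The remaining measure of scores is then the same for both. Its part below $z_0$ does not trade, and each of its scores above $z_0$ goes to $\tau(z)$ or to $\hi$. If $\E[\theta|z]<c(\hi)$ for all $z$, the cutoff $\hi$ is not viable, and so $\pi^1=\pi^2$. \qed

\section{Proofs of Section \ref{sec:disclose}}

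\subsection{Proof of Theorem \ref{thm:disclose}}

\paragraph{Part (i).} Since $\tau$ is monotone and right-continuous, a discontinuity at $z$ means $\tau(z-)<\tau(z)=:s$. By continuity $\Pi(z,\tau(z-))\ge0$, so \eqref{eq:mono} gives $d:=V(z,s)-V(z,\tau(z-))>0$.

Choose a nondegenerate compact interval $I_+$ to the right of $z$ on which $V(y,\tau(y))-V(y,s)<d/3$. By \eqref{eq:sc}, $\Pi(y,s)\ge\delta$ on $I_+$ for some $\delta>0$. Next choose an interval $I_-$ just to the left of $z$ on which $\Pi(y,s)>-\delta$ and $V(y,s)-V(y,\tau(y))>2d/3$. Moving equal positive masses from $I_-$ and $I_+$ to the cutoff $s$ is feasible in \eqref{P}, and it raises the objective.

If $\inf E>\lo$, then $\tau$ takes no value in $(\lo,\inf E)$. So it jumps if some scores trade and others do not.

\paragraph{Smooth markets.} At each interior point of $Z_1$, the implicit function theorem gives a smooth increasing branch of roots of $\Pi$ through $(z,\tau(z))$. Since $\tau$ is at least as large as any root and is upper semicontinuous, it is continuous at $z$ and coincides locally with that branch. This justifies the definition of $\zeta$. By the choice of $Q>0$, we have $\Psi_t(\zeta(t),t)=0$. Also, $\Psi_t(\cdot,t)$ has the form \eqref{eq:foc} with $\lambda=1$, $q=Q(t)$ and $p=Q'(t)$, so Lemma \ref{lem:vd} applies to it.

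\paragraph{Part (ii).} Since $Q'\ge0$, the integrand in \eqref{eq:foc} is negative on an initial segment. By Lemma \ref{lem:vd}(b), $\Psi_t(z,t)$ has the sign of $z-\zeta(t)$. Hence $\Psi(z,t)\le\Psi(z,\tau(z))=V(z,\tau(z))$ for all $t\in J$. A feasible pool $\mu$ at $t\in J$ therefore satisfies
\[
V(\mu,t)\le\Psi(\mu,t)\le\int V(z,\tau(z))\,d\mu .
\]
Any other feasible pool has $t=\lo$ or a viable $t\le\inf J$. In either case $V(z,t)\le V(z,\tau(z))$ for all $z$.

\paragraph{Part (iii).} Theorem \ref{thm:main} applies, and there is no pool at $\hi$. The set $Z_1$ is closed in $Z$, because $\tau$ is upper semicontinuous and $\inf E>\lo$.

\emph{Step 1: any two scores $z<z'$ in $Z_1$ can be pooled at a gain.} Fix $t\in J$. By hypothesis, $\Psi_t(\cdot,t)$ is negative just above $\zeta(t)$. It vanishes at $\zeta(t)$, so Lemma \ref{lem:vd}(a) gives $\Psi_t(y,t)>0$ for all $y<\zeta(t)$. Integrating in $t$ up to $t'=\tau(z')$ gives
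\begin{equation}\label{eq:gain}
V(z,t')+Q(t')\Pi(z,t')>V(z,\tau(z))
\end{equation}
when $z$ is interior to $Z_1$. If $z=\min Z_1$, fix $t''\in(\tau(z),t')$. Letting $y\downarrow z$ in $\Psi(y,t'')\ge V(y,\tau(y))$ gives $\Psi(z,t'')\ge V(z,\tau(z))$. As $\Psi(z,t')>\Psi(z,t'')$, \eqref{eq:gain} holds again.

Let $s=t'-\delta$. Then $\Pi(z',s)$ is positive and of exact order $\delta$, and $V(z',t')-V(z',s)=Q(t')\Pi(z',s)+o(\delta)$. Also $\Pi(z,t')<0$. At cutoff $s$, pool one unit of $z'$ with $(1-\epsilon)\Pi(z',s)/|\Pi(z,s)|$ units of $z$. This pool has strictly positive profit. Its gain over revealing both scores is
\[
\Pi(z',s)\left[(1-\epsilon)\frac{V(z,s)-V(z,\tau(z))}{|\Pi(z,s)|}-Q(t')\right]+o(\delta).
\]
By \eqref{eq:gain}, this is positive for small $\epsilon$ and $\delta$.

\emph{Step 2: there is at most one center.} Call $z\in Z$ a \emph{center} if, for every $\epsilon>0$, the trading pools contained in $(z-\epsilon,z+\epsilon)$ have positive $G$-measure. A center lies in $Z_1$, because every $r(t)$ does. These pools have viable cutoffs at most $\tau(z+\epsilon)$. So their payoff per unit mass is at most $V(z,\tau(z))+o(1)$ as $\epsilon\to0$.

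Suppose $z<z'$ are centers. Remove a small fraction of the pools near each of them, and merge the removed scores in the proportions and at the cutoff found in Step 1. For small $\epsilon$, continuity makes this feasible and strictly better, a contradiction.

\emph{Step 3: almost every interval $[\ell(t),r(t)]$ contains a center.} Almost every point $(\ell(t),r(t))$ lies in the support of the distribution of $(\ell,r)$. This settles the case $\ell(t)=r(t)$.

Let $\ell(t)<r(t)$. By Theorem \ref{thm:main}, almost every score in $(\ell(t),r(t))$ belongs to a trading pool contained in $[\ell(t),r(t)]$, and the same is true with any such pool in place of $t$. These pools have positive measure because $H$ has full support. Let $d$ be the essential infimum of their widths. If $d>0$, choose one of them, $s$, with width in $[d,2d)$. Almost every score in the nonempty interval $(r(s)-d,\ell(s)+d)$ would then be an endpoint of a pool of width at least $d$ inside $[\ell(s),r(s)]$. This is impossible. So $d=0$, and compactness of $[\ell(t),r(t)]$ yields a center.

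\emph{Step 4: conclusion.} Almost every $[\ell(t),r(t)]$ contains the same point $z^*$. Pools with a score in the countable set $N\cup\{z^*\}$ have measure zero, and we discard them. For the others $\ell(t)<z^*<r(t)$. Nesting makes $\ell$ nonincreasing and $r$ nondecreasing, and \eqref{eq:last} makes both strictly monotone. Almost every excluded score has $\tau(z)=\lo$, since otherwise revealing such scores would be better. So the excluded scores can be revealed. \qed

\subsection{Proof of Corollary \ref{cor:normal}}

Let $m=\phi/\Phi$, so that $m'(k)=-m(k)(k+m(k))$. We use the standard facts that $m''>0$ and that $m'$ increases from $-1$ to $0$ \citep[see][]{Sa}. Uniqueness follows from Theorem \ref{thm:main}, because $c$ is unbounded.

Choose units with $\sigma=1$ and put $k=t-z$. Then $\Pi=\Phi(k)[z-m(k)-c(t)]$, which vanishes when $bk+m(k)=(1-b)z-c_0$. At such a point,
\[
t-c(t)=k+m,\qquad \Pi_t=-\Phi\,(b+m'),\qquad\Pi_z=\Phi\,(1+m'),\qquad Q=\frac{m}{b+m'} .
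\]

Let $b\ge1$. (If $b=1$, then $c_0<0$ because $E\neq\emptyset$.) Every $z$ has a unique root $k$, and it is nonincreasing in $z$. Since $Q$ is decreasing in $k$, Theorem \ref{thm:disclose}(ii) applies.

Let $b<1$. Then $\inf E>-\infty$, and $bk+m(k)$ is strictly convex and tends to $+\infty$ at both ends. So $Z_1$ is a proper closed half-line, and Theorem \ref{thm:disclose}(i) applies. In the interior of $Z_1$ the highest root has $b+m'>0$, so the market is smooth. We have
\[
\Psi_t=\Phi(k)\big[(1+Q\,(t-c(t)))\,m(k)-Qb+Q'\,(z-m(k)-c(t))\big].
\]
Along $z=\zeta(t)$, the bracket vanishes, $(1+Q\,(t-c(t)))\,m=Qb$, and $dk/dt=(1-b)/(1+m')$. Therefore
\[
\frac{\Psi_{tz}}{\Phi}=Qb(k+m)+Q'(1+m')=Q\left[(2b-1)(k+m)-\frac{(1-b)\,m''}{b+m'}\right].
\]
This is negative for $b\le1/2$, so Theorem \ref{thm:disclose}(iii) applies. \qed

\section{Proofs of Section \ref{sec:ext}}

\subsection{Proof of Theorem \ref{thm:gauss}}

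We now index pools by their price $x$. Put $k=x-c_0-bz$, $M=z-\rho m(k)$ and $g=z+\rho k-x$. Thus $M$ is the average quality traded, and $g$ is the expected gain from trade of the marginal seller. Profit and gains from trade satisfy
\[
\Pi=\Phi(k)(M-x),\qquad V=\Pi+\E[(x-c)^+|z],\qquad V_x=g\phi(k),\qquad\Pi_x=g\phi(k)-\Phi(k).
\]
In equilibrium the gains from trade equal the sellers' surplus. So they are positive, and they are largest in the highest equilibrium.

A revealed score $z$ has an equilibrium at $x$ if and only if
\[
R(k):=k+\rho m(k)=(1-b)z-c_0 .
\]
The function $R$ is strictly convex, and $R(k)\to\infty$ as $k\to\infty$. A root with $R'(k)>0$ is therefore the highest one. We call it \emph{stable} and write $\tau(z)$ for its price. At a stable root, $g=\rho(k+m)>0$, $\Pi_x=-\Phi R'<0$, and
\[
Q:=-\frac{V_x}{\Pi_x}=\frac{gm}{1-gm}=\frac{-\rho m'}{1+\rho m'},\qquad \tau'(z)=\frac{1+b\rho m'}{1+\rho m'} .
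\]
In particular, $Q$ is strictly decreasing in $k$.

\paragraph{Case 1: $1<b\le1/\rho$.}
Here $\rho<1$, so $R$ is an increasing bijection of $\R$. Every score has a unique equilibrium, with $k$ decreasing in $z$ and $\tau'>0$. Hence $Q$ is an increasing function of the price. Let $\zeta=\tau^{-1}$ and $\Psi=V+Q(x)\Pi$. Then
\[
\Psi_x/\Phi(k)=(1+Q)\,g\,m(k)-Q+Q'(M-x).
\]
The right side vanishes at $z=\zeta(x)$, where $g>0$. For fixed $x$, the function $m(k)$ is positive and increasing in $z$, while $g$ has slope $1-b\rho\ge0$ and $M$ has slope $1+b\rho m'>0$. So $\Psi_x$ has the sign of $z-\zeta(x)$. It follows that $\Psi(z,x)\le V(z,\tau(z))$ for all $x$ in the range of $\tau$.

If a pool $\mu$ has equilibrium price $x$, then $M(z,x)=x$ for some $z$ by the intermediate value theorem. So $x$ is in the range of $\tau$, and $V(\mu,x)=\Psi(\mu,x)\le\int V(z,\tau(z))\,d\mu$. Pools without trade satisfy the same bound. Full disclosure is therefore optimal.

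\paragraph{Case 2: $b=1$.}
Now $V$, $\Pi=-\Phi(k)(c_0+R(k))$ and $g=(\rho-1)k-c_0$ depend only on $k$. Suppose first that $\Pi\le0$ everywhere. Then $\Pi$ has at most one root, so only single scores can trade, and full disclosure is optimal.

Otherwise there is a stable root $k^*$, with multiplier $Q$. We have $\Pi(-\infty)=0$, $\Pi>0$ somewhere below $k^*$, and $\Pi'=\Phi\,(gm-1)$. So $gm>1$ at some point below $k^*$, whereas $gm=Q/(1+Q)<1$ at $k^*$. The function $gm$ is strictly log-concave where it is positive, because $g$ is affine and $(\log m)'=-(k+m)$ is strictly decreasing. Hence $\{gm>Q/(1+Q)\}$ is an interval with right endpoint $k^*$.

The derivative of $V+Q\Pi$ is $\Phi\,[(1+Q)gm-Q]$, which is positive exactly on that interval. So $V+Q\Pi$ is at most the larger of its limit $0$ at $-\infty$ and its value $V(k^*)>0$ at $k^*$. No pool yields more than $V(k^*)$ per unit mass, and full disclosure yields exactly this.

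\paragraph{A test for the remaining cases.}
Suppose that scores $y$ and $y'$ have stable roots, that $\Pi(y,s)<0<\Pi(y',s)$ at some price $s$, and that
\begin{equation}\label{eq:test}
\frac{V(y,s)-V(y,\tau(y))}{|\Pi(y,s)|}>\frac{V(y',\tau(y'))-V(y',s)}{\Pi(y',s)} .
\end{equation}
Pool scores from small neighborhoods of $y$ and $y'$ in the proportions that give zero profit at $s$, and reveal all others. Then $s$ is an equilibrium price of the pool, and by continuity this signal is strictly better than full disclosure.

\paragraph{Case 3: $b<1$.}
Large scores have stable roots, and these tend to infinity with the score. For a score $y$ with stable root $k$,
\[
V(y,\infty)-V(y,\tau(y))=(1-\Phi(k))\big[\rho(k+m(k))+(\rho-1)\E[\eta-k\mid\eta>k]\big].
\]
Fix $y$ large enough that this is positive. Let $y'\to\infty$ and $s=y'-1$, and put $k'=(1-b)y'-1-c_0$. Then $\Pi(y',s)=\Phi(k')-\rho\phi(k')\to1$ and $\Pi(y,s)/y'\to-1$. So the left side of \eqref{eq:test} is asymptotic to a positive multiple of $1/y'$. The numerator on the right is at most $\E[\,|\theta-c|\one_{\{\eta>k'\}}\mid z=y']=o(1/y')$. Hence \eqref{eq:test} holds for large $y'$.

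\paragraph{Case 4: $b>1$ and $b\rho>1$.}
There is $k_1$ with $b\rho m'(k_1)=-1$, and $R'(k_1)=1-1/b>0$. Every $k$ near $k_1$ is the stable root of one score, which is strictly decreasing in $k$. The derivative $\tau'$ changes sign at the score corresponding to $k_1$. So there are two nearby scores with the same price $s$, with $\tau'\ne0$ at both, and with multipliers $Q_1>Q_2$.

Take $y$ near the first with $\tau(y)=s-\delta$, and $y'$ near the second with $\tau(y')=s+\delta$. For small $\delta$ we have $\Pi(y,s)<0<\Pi(y',s)$. As $\delta\to0$, the two sides of \eqref{eq:test} tend to $Q_1$ and $Q_2$. So \eqref{eq:test} holds for small $\delta$. \qed

\subsection{Proof of Proposition \ref{prop:converse}}

Measure score $z_j$ in units that contain mass one of the first two intervals. Let $y_j=p_{2j}/(p_{1j}+p_{2j})$ and $u_j=p_{3j}/(p_{1j}+p_{2j})$. The $2\times2$ minors imply that $y_j$, $u_j$ and $M_j=(y_j+2u_j)/(1+u_j)$ are strictly increasing in $j$. Let $L$ be the affine function with $L(y_1)=u_1$ and $L(y_3)=u_3$. The negative determinant means that $u_2>L(y_2)$.

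Give the three intervals values $0,1,2$ and costs $x/2,x,x'$, where $x'\in(M_2,M_3)$ and $x$ is slightly above $y_1$. Give any higher types value $2$ and cost $3$. A pool that trades is either \emph{low}, with the first two intervals trading, or \emph{high}, with all three. At prices $x$ and $x'$, the volume and profit from a unit of $z_j$ are
\[
V^{\rm low}_j=1,\quad\Pi^{\rm low}_j=y_j-x,\qquad V^{\rm high}_j=1+u_j,\quad\Pi^{\rm high}_j=y_j-x'+(2-x')u_j .
\]
Each trading pool has nonnegative profit of its own kind. Also $\Pi^{\rm low}_1<0<\Pi^{\rm low}_3$ and $\Pi^{\rm high}_2<0<\Pi^{\rm high}_3$.

Let $d=x'-x-(2-x')L(x)$. As $x\downarrow y_1$, $d$ tends to $-\Pi^{\rm high}_1>0$. Put $q=L(x')/d$ and $q'=L(x)/d$, which are positive. For $x$ near $y_1$, we have $V^{\rm low}_j+q\Pi^{\rm low}_j>0$ for all $j$, and direct computation gives
\[
\big(V^{\rm high}_j+q'\Pi^{\rm high}_j\big)-\big(V^{\rm low}_j+q\Pi^{\rm low}_j\big)=\frac{x'-x}{d}\,\big(u_j-L(y_j)\big).
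\]
This is zero for $j=1,3$ and positive for $j=2$.

Choose the prior to be the sum of two pools: a mixture of $z_1$ and $z_3$ with $\Pi^{\rm low}=0$, and a mixture of $z_2$ and $z_3$ with $\Pi^{\rm high}=0$. The volume of any signal is at most the prior total of $V^{\rm high}_j+q'\Pi^{\rm high}_j$. Equality holds exactly when every pool trades, every pool has zero profit of its own kind, and $z_2$ appears only in high pools. Announcing the two mixtures attains this bound, so every optimal signal meets these conditions.

The first mixture has $\Pi^{\rm high}=-d$ per unit, so the population as a whole has $\Pi^{\rm high}<0$. Low pools therefore occur with positive probability. They have price $x$ and exclude $z_2$, and zero profit requires them to contain both $z_1$ and $z_3$. The score $z_2$ always receives the price $x'>x$. \qed

\end{document}
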